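\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\def\as{\alpha_s}
\def\ab{\bar\alpha}
\def\ep{\epsilon}
\def\xb{\bar x}
\def\T{\mathbf{T}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Leading soft-collinear logarithms to all orders\\[1ex]
for prompt photon production via fragmentation}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the threshold logarithms $\as^n\ln^{2n-1}N/N$ in the
fragmentation component of prompt photon production, to all orders, in all
partonic channels, with full color and for any rapidity. The result also
applies to single-inclusive hadron production. The terms due to next-to-soft
gluons exponentiate with the leading-power Sudakov factor. Those due to soft
quarks do not. They depend on the color representation of the recoiling jet,
which can be a sextet or a 15-plet. The coefficients differ from those
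generated by modified Sudakov exponents, in several channels even in sign.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a photon is produced close to the largest allowed transverse momentum
$p_T$, all further radiation must be soft or collinear. In terms of the Mellin
variable $N$, which is large in this limit, the $n$th order correction then
contains up to $2n$ powers of $\ln N$. Threshold resummation \cite{SCT} of
these leading-power terms is well developed, both for direct photons
\cite{direct} and for photons and hadrons produced by fragmentation
\cite{dFV,CGT,HRSV}. At next-to-leading power (NLP) one meets the
soft-collinear terms, the highest of which are
\begin{equation}
\label{eq:tower}
\sum_{n\ge1} d_n\,\ab^n\,\frac{\ln^{2n-1}N}{N}\,,\qquad
\ab=\frac{\as}{2\pi}\,.
\end{equation}

Basu, Laenen, Misra and Motylinski included terms of this type for direct
photons \cite{BLMM07} and for fragmentation \cite{BLMM12}, by modifying the
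Sudakov exponents and extending parton evolution to the soft scale. This
approach was developed further in Ref.~\cite{vB19}. It captures only part of
\eqref{eq:tower}. At next-to-leading order (NLO) one also needs shifts of the
Born kinematics and the full soft quark emission amplitude \cite{vBBLW,PS}.
Complete all-order results at this accuracy are known for processes with two
colored Born partons. They cover the diagonal \cite{DYdiag} and off-diagonal
\cite{DYqg} channels of color-singlet production, as well as deep-inelastic
scattering (DIS) and $e^+e^-$ annihilation
\cite{Vogt,ALV,SQS,Beneke20,BSS}. We know of no such result in the literature
for fragmentation in hadronic collisions, which has four colored Born partons.

In this paper we obtain all $d_n$ for that case, in each of the sixteen
channels of the NLO calculation \cite{ACGG}. We follow the strategy of
Refs.~\cite{consist,Beneke20}, in which pole cancellation reduces the problem
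to virtual corrections to the production of two collinear partons. We derive
those corrections to all orders and solve the resulting constraints in closed
form.

Section~\ref{sec:res} states and derives the resummed distribution. In
section~\ref{sec:size} we check it in known limits and evaluate its
coefficients, and section~\ref{sec:concl} contains our conclusions. The
virtual corrections, the tree-level weights and the collinear counterterms are
worked out in three appendices.

\section{Resummed transverse momentum distributions}
\label{sec:res}

The fragmentation component is the convolution of two parton distributions and
the fragmentation function $D_{\gamma/c}$ with the cross section for
$a(p_a)+b(p_b)\to c(p_c)+\text{anything}$. Parton $c$ may be a quark,
antiquark or gluon. With $s=(p_a+p_b)^2$, $t=(p_a-p_c)^2$ and $u=(p_b-p_c)^2$
we write
\begin{equation}
\label{eq:kin}
p_c^0\frac{d\hat\sigma_{ab\to c}}{d^3p_c}
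=\frac{\as^2}{\mathcal N_{ab}\,s^2}\;\omega(\xi,x)\,,\qquad
\xi=\frac{s+t+u}{s}\,,\qquad x=1-\xb=\frac{u}{t+u}\,.
\end{equation}
Here $\mathcal N_{ab}$ counts the initial spins and colors, $\xi s$ is the
squared mass of the recoiling system, and $x$ fixes the partonic rapidity. The
threshold limit is $\xi\to0$ at fixed $x$. We use the $\overline{\rm MS}$
scheme with scales of order $p_T$, and set $s=1$.

At lowest order the recoil is one parton $d$, and $\omega=B(x)\delta(\xi)$,
with $B$ the squared amplitude summed over spins and colors. We denote by
$B_{ij}$ the same quantity with the color operator $\T_i\cdot\T_j$ inserted.
With all momenta outgoing and $s_{ij}=2p_i\cdot p_j$, the Born invariants
$S_i=s_{id}$ are $(S_a,S_b,S_c)=(-x,-\xb,1)$. Let $C_i$ be the Casimir of
parton $i$, and $C_0$ that of the Born recoil parton. We define
\begin{equation}
C_T=C_a+C_b+C_c\,,\quad E=2C_T-C_0\,,\quad \Delta=C_A-C_F\,,\quad
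L=-\ln\xi\,,\quad \chi=\ab L^2 .
\end{equation}

Beyond lowest order $\omega$ contains the leading-power delta function and
plus distributions, followed by terms $\ab^nL^m$ with $m\le2n-1$. Our result
is that the terms with $m=2n-1$ sum to
\begin{align}
\label{eq:main}
\omega^{\rm NLP}&=\ab L\,K\,e^{E\chi}+\omega^{q}\,,\\
\label{eq:mainq}
\omega^{q}&=\ab L\sum_{(k,d)}e^{(2C_T-C_d)\chi}
\bigg[\sum_{\sigma=\pm}v_\sigma\,\Phi(\sigma\Delta\chi)
+\sum_{R,\sigma,\sigma'}w^R_{\sigma\sigma'}\,
\Psi\Big((C_R-C_d)\chi,\tfrac{\sigma+\sigma'}{2}\Delta\chi\Big)\bigg].
\end{align}
The first term in \eqref{eq:main} is due to next-to-soft gluons. It is absent
in channels without a Born process, and
\begin{equation}
\label{eq:K}
K=2x\,\partial_x(2C_bB+B_{bd})-2\xb\,\partial_x(2C_aB+B_{ad})\,.
\end{equation}

The term $\omega^q$ is due to soft quarks. Its sum runs over the flavor
assignments of $ab\to c\,d\,k$ in which $k$ is a soft quark or antiquark and
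$d$ is hard. The label $R$ runs over the color representations of the pair
$(k,d)$, with Casimir $C_R$. For $SU(3)$, up to conjugation, these are
$\mathbf 1,\mathbf 3,\mathbf 8,\mathbf 6,\mathbf{15}$, with
$C_R=0,\frac43,3,\frac{10}3,\frac{16}3$. The two functions are
\begin{equation}
\label{eq:PhiPsi}
\Phi(y)=\frac{e^{-2y}\,\mathcal B_0(2y)-e^{y}}{2y}\,,\qquad
\Psi(p,y)=\int_0^1d\tau\;e^{-p(1-\tau)^2+y\tau^2}\,.
\end{equation}
Here $\mathcal B_0(y)=\sum_m b_m y^m/(m!)^2$ is the function introduced in
Ref.~\cite{Vogt}, with Bernoulli numbers $b_m=1,-\frac12,\frac16,\dots$

The weights are tree-level quantities. The amplitude for a soft quark of
positive helicity is $g^3\sum_i\mathcal R_i/\br{ki}$. The residue
$\mathcal R_i$ is a color matrix times the Born amplitude in which leg $i$ is
changed from a gluon to an (anti)quark, or conversely. We call the square of
that Born amplitude $B^{(i)}$. We put $\sigma_i=+$ if the external parton $i$
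is a gluon, $\sigma_i=-$ otherwise, and $\Delta_i=\sigma_i\Delta$. Then
\begin{equation}
\label{eq:weights}
A_\sigma=\sum_{\sigma_i=\sigma}\frac{\mathcal R_i}{\br{di}}\,,\qquad
w^R_{\sigma\sigma'}={\rm Re}\sum_{\rm hel}\br{A_\sigma|P_R|A_{\sigma'}}\,,
\qquad
v_\sigma=c_\sigma\sum_{\sigma_i=\sigma}\frac{B^{(i)}}{|S_i|}\,.
\end{equation}
The sums over $i$ include $a,b,c$ but not $d$. The operator $P_R$ projects on
$R$, and $c_+=C_F$, $c_-=\frac12$. Appendix~\ref{app:tree} gives these weights
explicitly for all channels.

Our derivation uses the following standard elements of perturbative QCD, which
we take as given.
\begin{itemize}
\item[(i)] Collinear factorization holds. The diagonal splitting functions
have no double logarithms through order $1/N$ \cite{diag}. The leading
logarithms of the off-diagonal ones, space-like or time-like, are the lowest
order kernel times $\mathcal B_0(2\Delta_i\ab\ln^2N)$, where $i$ is the parton
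on the hadron side \cite{Vogt,ALV,Beneke20}.
\item[(ii)] In $4-2\ep$ dimensions, expansions about soft and collinear limits
are sums over hard, collinear and soft regions \cite{regions}. Each loop or
real emission gives at most two powers of $1/\ep$, and at $\xi>0$ the first
emission gives at most one.
\item[(iii)] At double-logarithmic accuracy the infrared poles of an on-shell
amplitude are the exponential of the one-loop dipole term \cite{IR}. Leading
soft gluon emission is eikonal, and the contribution of hard loops obeys Low's
theorem \cite{Low}.
\end{itemize}
No exponentiation of the NLP cross section or of the radiative amplitudes is
assumed.

We first show that a small part of the cross section determines the rest.
Consider the moments
$\Omega=\int_0^1d\xi\,(1-\xi)^{M-1}\omega_{\rm bare}$ of the unfactorized
cross section. A hard, collinear or soft momentum gives a factor $1$,
$\xi^{-\ep}$ or $\xi^{-2\ep}$, respectively. At order $\ab^n$ and through NLP
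we therefore have, besides $\delta(\xi)$, only $\xi^{-1-j\ep}$ and
$\xi^{-j\ep}$ with $1\le j\le2n$. In moment space we take $L=\psi(M)$, the
digamma function, and define
\begin{equation}
Y=e^{\ep L}\,,\qquad \lambda=\ab/\ep^2 .
\end{equation}
The moment of $\xi^{-1-j\ep}$ is $\Gamma(-j\ep)Y^j[1+O(\ep^2/M)]$, so that with
this choice of $L$ the plus distributions do not feed the leading poles at
order $1/M$. The moment of $\xi^{-j\ep}$ is $Y^j/M$ to our accuracy. The
leading poles are thus
\begin{equation}
\label{eq:bare}
\Omega=B\,G(C_T,C_0)+\frac{\ab}{\ep M}\,F\,,\qquad
G(C,C')=e^{\lambda[C(Y^2-1)-C'(Y-1)^2]}\,,
\end{equation}
where $F=\sum_l\lambda^lF_l(Y)$, and $F_l$ is a polynomial of degree at most
$2l+2$ without constant term. The factor $G$ is the usual leading-power result.
It is fixed by its virtual part at $Y=0$, and by being finite after division
by the collinear factor $Z=Y^{2\lambda C_T}$.

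Suppose that two such functions $F$ and $F'$ satisfy collinear factorization
and have the same terms linear in $Y$. At the lowest order $l$ where they
differ, their counterterms are equal, so $(F_l-F_l')/\ep^{2l+1}$ is finite.
Subleading poles play no role in this, since at each power of $\ep$ they carry
fewer logarithms. Hence $F_l-F'_l$ is divisible by $Y^2(Y-1)^{2l+1}$, which has
degree $2l+3$, and it must vanish. The term linear in $Y$ therefore determines
$F$.

That term has one collinear momentum, and all others hard. The recoil then
consists of two partons $k$ and $d$, with momentum fractions $z$ and $1-z$, and
\begin{equation}
\label{eq:ps}
\omega_{\rm bare}\supset\frac{\ab}{2}\int_0^1dz\,[z(1-z)\xi]^{-\ep}
\int\frac{d\phi}{2\pi}\;\frac{|\mathcal M_5|^2}{g^6}\,,
\end{equation}
with the integrand expanded in $\xi$ at fixed $z$. Only a $1/z$ endpoint
yields the extra pole that we need, since a $1/z^2$ term integrates to a finite
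number. Calling the soft parton $k$ covers both endpoints. In
appendix~\ref{app:virt} we show that virtual corrections multiply each
tree-level term $\ab\,w\,\xi^0dz/z$ by $e^{-\lambda I(X,Y)}$, where
$X=z^{-\ep}$ and
\begin{equation}
\label{eq:I}
I(X,Y)=C_T+C_d-\bar\Delta(1-X)^2+(C_R-C_d)X^2+(C_k+C_d-C_R)XY\,.
\end{equation}

For a soft quark $w=w^R_{\sigma\sigma'}$ and
$\bar\Delta=\frac12(\sigma+\sigma')\Delta$. For a soft gluon $\bar\Delta=0$.
Appendix~\ref{app:tree} shows that the gluon weight vanishes unless
$C_R=C_d=C_0$, and that it then equals
\begin{equation}
\label{eq:wg}
w_g=2x\,\partial_xB_{bd}-2\xb\,\partial_xB_{ad}\,.
\end{equation}
Since $\int_0^1dz\,z^{-1-\ep}f(X)=-\ep^{-1}\int_0^1dX f(X)$, the part of $F$
linear in $Y$ is
\begin{equation}
\label{eq:lin}
-Y\sum w\int_0^1dX\,e^{-\lambda I(X,0)}\,.
\end{equation}

We now write down a solution and verify it:
\begin{align}
\label{eq:F}
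F&=\sum w\,Y\!\int_1^Y\!dX\,e^{\lambda J(X,Y)}
-\sum v\,Y^2\,G(C_T-\Delta_i,C_d)\int_0^1\!d\rho\;
e^{2\lambda\Delta_i\rho Y(Y-1)}\,,\\
J&=C_T(Y^2-1)-C_d(Y-1)^2-(C_R-C_d)(Y-X)^2+\bar\Delta(X-1)^2 .\nonumber
\end{align}
The second sum contains the weights $v_\sigma$, with
$\Delta_i=\sigma\Delta$. It also contains a gluon term with $\Delta_i=0$,
$C_d=C_0$ and weight
\begin{equation}
\label{eq:vg}
v_g=2(\xb\,C_a-x\,C_b)\,\partial_xB\,.
\end{equation}
This $F$ has the required degree. Its linear part is \eqref{eq:lin}, because
$J(X,0)=-I(X,0)$. It remains to check collinear factorization, which according
to appendix~\ref{app:ct} reads
\begin{equation}
\label{eq:massfact}
\frac{F}{\ep Z}=\frac{\omega^{\rm NLP}}{\ab}+\sum v\,\zeta_i\,\hat G_i+O(\ep)
\,,\qquad
\hat G_i=\frac{G(C_T-\Delta_i,C_d)}{Y^{2\lambda(C_T-\Delta_i)}}\,.
\end{equation}
With $\ell=\ep L$ and $y=2\Delta_i\chi$, the counterterm is
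\begin{equation}
\label{eq:zeta}
\zeta_i=\frac Ly\,f_-\,,\qquad
f(y,\ell)=\frac{\ell}{1-e^{-\ell}}\;e^{-y/\ell}
=f_-+\mathcal B_0(y)+O(\ell)\,.
\end{equation}
Here $f_-$ collects the negative powers of $\ell$. The constant term follows
from $\ell/(1-e^{-\ell})=\sum_m b_m(-\ell)^m/m!$.

In the first sum of \eqref{eq:F} we substitute $X=1+\tau(Y-1)$. After division
by $\ep Z$ each term is finite, and tends to
\begin{equation}
w\,L\,e^{(2C_T-C_d)\chi}\;\Psi\big((C_R-C_d)\chi,\bar\Delta\chi\big)\,.
\end{equation}
In the second sum we integrate over $\rho$. After division by $\ep Z$ each term
becomes
\begin{equation}
v\,\hat G_i\,\frac Ly\left[f(y,\ell)
-\frac{\ell}{1-e^{-\ell}}\;e^{y(Y^2-Y-\ell)/\ell^2}\right]
=v\,\zeta_i\hat G_i+v\,\hat G_i\,\frac Ly
\Big[\mathcal B_0(y)-e^{3y/2}\Big]+O(\ep)\,.
\end{equation}
The poles are exactly those of \eqref{eq:massfact}, so \eqref{eq:F} is the
unique solution. Since $\hat G_i\to e^{(2C_T-C_d)\chi-y}$, the finite part is
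$vL\,e^{(2C_T-C_d)\chi}\Phi(\Delta_i\chi)$. For the gluon terms
$\Psi(0,0)=1$ and $\Phi(0)=-2$, which gives $K=w_g-2v_g$. This establishes
Eqs.~\eqref{eq:main}--\eqref{eq:K}.

The function $\Psi$ has a simple interpretation. The soft quark has energy
fraction $z=\xi^\tau$ and lies at an angle $\theta^2\sim\xi^{1-\tau}$ from $d$.
Gluons that are softer than the quark and emitted at larger angles see the
total charge of the pair, which explains the term $(C_R-C_d)(1-\tau)^2$.
Gluons emitted before the quark see the Born charge of the emitting leg, which
explains the term $\bar\Delta\tau^2$.

\section{Size of the soft-collinear terms}
\label{sec:size}

We begin by checking Eq.~\eqref{eq:mainq} on processes with fewer colored
legs. For gluon-initiated DIS one has $C_T=C_R=C_A$, $C_d=C_F$ and $w=v$. The
exponent in $\Psi$ is then linear in $\tau$, and
\begin{equation}
\omega^q=\frac{v}{2\Delta L}
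\Big[e^{C_F\chi}\,\mathcal B_0(2\Delta\chi)-e^{C_A\chi}\Big]\,,
\end{equation}
which is the coefficient function of Refs.~\cite{Vogt,ALV}. For the $qg$
channel of Drell-Yan production there is no jet. Setting $w=C_d=0$ and
$C_T=C_F+C_A$ gives
\begin{equation}
\omega^q=\frac{v}{2\Delta L}
\Big[e^{4C_F\chi}\,\mathcal B_0(2\Delta\chi)-e^{(C_F+3C_A)\chi}\Big]\,,
\end{equation}
in agreement with Ref.~\cite{DYqg}. Neither limit tests the case
$C_R-C_d\ne\bar\Delta$, which needs more colored legs.

We next integrate over rapidity, to obtain the quantity studied in
Ref.~\cite{BLMM12}. The partonic scaling variable is
$\hat x_T^2=4x\xb(1-\xi)^2$. The moment that multiplies
$f_a(N)f_b(N)D_{\gamma/c}(2N+1)$ is therefore
\begin{equation}
\label{eq:N}
\hat\sigma(N)\propto\int_0^1dx\,(4x\xb)^N
\int_0^1d\xi\,(1-\xi)^{2N+1}\,\omega(\xi,x)\,.
\end{equation}
We define the $d_n$ in \eqref{eq:tower} by the ratio of $\hat\sigma(N)$ to its
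Born value, for scales proportional to the transverse momentum of parton $c$.

The leading-power terms also contribute to $d_n$. Their $\xi$ moments are
$e^{E\chi}(B+\ab L\Gamma+\dots)$. Up to terms proportional to $B$, which drop
out below, the known soft function \cite{CGT,HRSV} gives
\begin{equation}
\Gamma=(2C_TB-4B_{ab})\ln(x\xb)+4(B_{ac}-B_{bc})\ln(\xb/x)\,.
\end{equation}
In \eqref{eq:N} we have $L=\psi(2N+2)=\ln2N+3/(4N)+\dots$ The normalized $x$
integral turns any function $h$ into $h+h''/(16N)+\dots$ at $x=\frac12$, where
primes denote $x$ derivatives. With $L=\ln N$ we thus find
\begin{equation}
\label{eq:dn}
\sum_nd_n\,\ab^nL^{2n-1}
=\left[\kappa\,\ab L\,e^{E\chi}+\frac{\omega^q}{2B}\right]_{x=1/2},\qquad
\kappa=\frac{K}{2B}+\frac32E+\frac{\Gamma''B-\Gamma B''}{16B^2}\,.
\end{equation}
Color conservation gives $B_{ac}-B_{bc}=B_{bd}-B_{ad}+(C_b-C_a)B$, so that
\begin{equation}
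\kappa=2C_T-\frac32C_0
+\frac{2B_{ab}+(C_a-C_b)B'+\frac32(B_{ad}-B_{bd})'}{B}
+\frac{\ln2}{2}\,\frac{B_{ab}''B-B_{ab}B''}{B^2}\,.
\end{equation}
The expansions $\Phi=-2+\frac{11}6y+\dots$ and $\Psi=1+\frac13(y-p)+\dots$
then yield
\begin{align}
d_1-\kappa&=\frac1{2B}\sum_{(k,d)}(w-2v)\,,\\
d_2-Ed_1&=\frac1{2B}\sum_{(k,d)}\Big[(C_0-C_d)(w-2v)
+\tfrac{11}6\Delta(v_+-v_-)\nonumber\\
&\hspace{25mm}+\tfrac13\Delta(w_{++}-w_{--})
-\tfrac13\sum_R(C_R-C_d)w^R\Big]\,,
\end{align}
where omitted indices are summed. The combination $d_2-Ed_1$ would vanish if
the NLO term simply multiplied the leading-power Sudakov factor.

As an example we take the valence channel $qq'\to q$, with $N_c=3$. Here $k=q'$
is emitted from leg $b$, and $d$ is a gluon. At $x=\frac12$ we have $B=80$ and
$v_-=w_{--}=1760/3$. The weight is shared among
$\mathbf3,\bar{\mathbf6},\mathbf{15}$ in the ratio $33:1:10$. With
$y=-\frac53\chi$, the series \eqref{eq:dn} is
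\begin{equation}
\ab L\left\{-\tfrac{64}{15}\,e^{20\chi/3}+\tfrac{11}3\,e^{5\chi}
\Big[\Phi(y)+\tfrac34\Psi(y,y)+\tfrac1{44}\Psi(\tfrac13\chi,y)
+\tfrac5{22}\Psi(\tfrac73\chi,y)\Big]\right\}.
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|c|c|c|c|c}
channel & $B$ & $E$ & $\kappa$ & $d_1-\kappa$ & $d_2-Ed_1$\\ \hline
$qq'\to q$ & $80$ & $\frac{20}3$ & $-\frac{64}{15}$ & $-\frac{11}3$
 & $-\frac{169}{27}$\\
$q\bar q'\to q$ & $80$ & $\frac{20}3$ & $\frac1{15}$ & $-\frac{11}3$
 & $-\frac{811}{108}$\\
$q\bar q\to q'$ & $8$ & $\frac{20}3$ & $\frac{19}3$ & $-\frac76$
 & $-\frac{55}{27}$\\
$qq\to q$ & $\frac{352}3$ & $\frac{20}3$
 & $-\frac{224}{33}-\frac{960}{121}\ln2$ & $-\frac{193}{33}$
 & $-\frac{197}{33}$\\
$q\bar q\to q$ & $\frac{280}3$ & $\frac{20}3$
 & $\frac2{105}-\frac{288}{245}\ln2$ & $-\frac{328}{105}$ & $-\frac{41}6$\\
$qg\to q$ & $\frac{1760}3$ & $\frac{25}3$
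 & $\frac{419}{132}-\frac{486}{121}\ln2$ & $-\frac{79}{110}-\frac4{11}n_f$
 & $-\frac{3413}{1980}+\frac{109}{198}n_f$\\
$gg\to q$ & $\frac{112}3$ & $\frac{40}3$
 & $\frac{428}{21}+\frac{108}{49}\ln2$ & $-\frac{3740}{21}$
 & $\frac{49646}{189}$
\end{tabular}
\caption{The first two coefficients in \eqref{eq:tower} for the quark
fragmentation channels that have a Born process, with $N_c=3$ and $n_f$
flavors.}
\label{tab}
\end{table}

Table~\ref{tab} lists the first two coefficients for quark fragmentation. For
the five four-quark channels, the flavor-diagonal terms of
Refs.~\cite{BLMM12,vB19} amount to $d_1=E=20/3$ and $d_2=Ed_1$, when
$1/\bar N=e^{-\gamma_E}/N$ is read as $1/N$. The complete $d_1$ depends on the
channel, and is negative in four of the five. Off-diagonal evolution of the
parton distributions, as used in those papers, supplies the first order term
$-2v$ of the incoming legs. It does not supply $w$ or the derivative terms in
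$\kappa$.

The last column shows that matching to the exact NLO coefficient would not
repair the higher orders. The large entries for $gg\to q$ arise because one
soft quark connects this channel to the much larger Born processes $gg\to gg$
and $qg\to qg$.

\section{Conclusions}
\label{sec:concl}

We have summed the leading soft-collinear logarithms \eqref{eq:tower} for the
production of a photon or hadron by fragmentation. The result,
Eqs.~\eqref{eq:main} and \eqref{eq:mainq}, covers every partonic channel and
needs only tree-level weights. Next-to-soft gluons give a channel-dependent
coefficient times the usual Sudakov factor. Soft quarks give a Bernoulli series
and error functions that resolve the color of the recoiling jet.

The derivation rests on the standard properties (i)--(iii) of
section~\ref{sec:res}. It concerns the highest NLP logarithm at each order in
threshold resummation. Running coupling effects start one logarithm lower and
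are not included, and we have not treated joint resummation or evaluated
hadronic cross sections. The coefficients $d_2$ are predictions that could be
tested with the numerical calculation of Ref.~\cite{NNLO}.

\appendix

\section{Exponents}
\label{app:virt}

Here we derive Eq.~\eqref{eq:I}. Let $p$ be the light-like direction of the
recoil and $r$ a reference vector. We parametrize the spinors as
\begin{equation}
\label{eq:spinors}
|k\rangle=\sqrt z\,\big(|p\rangle+\eta|r\rangle\big)\,,\qquad
|d\rangle=\sqrt{1-z}\,|p\rangle-\frac{z\,\eta}{\sqrt{1-z}}\,|r\rangle\,.
\end{equation}
Then $\xi\propto z|\eta|^2/(1-z)$, and $\phi$ is the phase of $\eta$. The term
$\xi^0/z$ in \eqref{eq:ps} is of order $z^{-1}\eta^0\bar\eta^0$. It requires the
leading soft amplitude for a quark, and the first two orders for a gluon. By
parity we may give $k$ positive helicity.

For small $z$ and $\eta$ the regions and their factors are as follows, with
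$Y=\xi^{-\ep}$.
\begin{center}
\begin{tabular}{l|ccccc}
region & hard & along $a$, $b$ or $c$ & soft & along $d$ & soft, along $d$\\
\hline
virtuality & $1$ & $z$ & $z^2$ & $\xi$ & $z\xi$\\
factor & $1$ & $X$ & $X^2$ & $Y$ & $XY$
\end{tabular}
\end{center}
Take the coefficient of any power of $z,\eta,\bar\eta$ in $P_R\mathcal M_5$,
and call its leading poles $\mathcal P(X,Y)$. At order $\lambda^l$ this is a
polynomial of total degree at most $2l$.

By (iii) its infrared factor is
$\exp[\frac\lambda2\sum_{i\ne j}\T_i\cdot\T_j(1-\ep\ln|s_{ij}|)]$. We insert
$s_{kd}=\xi$, $s_{ik}\sim z$ and $2\T_k\cdot\T_d=C_R-C_k-C_d$, and use color
conservation. The exponent becomes
\begin{equation}
-\frac\lambda2\Big[C_T+C_d+C_k+(C_k+C_R-C_d)\ln X+(C_k+C_d-C_R)\ln Y\Big]\,.
\end{equation}
For any $\bar\Delta$, this agrees with $-\lambda I/2$ through first order around
$X=Y=1$. Hence $e^{\lambda I/2}\mathcal P$ is finite as $\ep\to0$. Its
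$\lambda^l$ coefficient has degree at most $2l$ and vanishes to order $2l$ at
$X=Y=1$. It is therefore homogeneous in $1-X$ and $1-Y$, and is fixed by its
values at $X=0$.

It follows that $\mathcal P(0,Y)$ determines $\mathcal P(X,Y)$, by a linear map
that does not mix different powers of $z,\eta,\bar\eta$. In particular,
\begin{equation}
\label{eq:map}
\mathcal P(0,Y)=e^{-\lambda(C_T+C_d-\bar\Delta)/2}
\quad\Longrightarrow\quad \mathcal P(X,Y)=e^{-\lambda I(X,Y)/2}\,.
\end{equation}

At $X=0$ all loops are hard or collinear to $d$. We divide these terms into two
classes. The first has only hard loops, with either a gluon, or a quark emitted
from $i=a,b,c$. These terms are tree-level soft operators acting on
loop-corrected Born amplitudes. The leading poles of a Born amplitude are the
tree amplitude times the constant $\exp(-\frac\lambda2\sum_jC_j)$, summed over
its legs. Thus \eqref{eq:map} applies, with $\bar\Delta=0$ for a gluon and
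$\bar\Delta=\Delta_i$ for a quark.

The second class consists of quark emission from $d$ and of all terms with
loops collinear to $d$. We show that it drops out, so that these loops need not
be computed. They are scaleless unless $k$ attaches to them. After expansion
they depend on $k$ polynomially, apart from powers of
$p_d\cdot k\propto z\eta\bar\eta$. For a gluon they start at next-to-soft
order, and gauge invariance lets us use $p_d$ as the reference vector of the
polarization. Their dependence on $k$ is then
\begin{equation}
\frac{|k]}{\br{dk}}\,\frac{\pi_m(k)}{(p_d\cdot k)^m}\quad\text{(gluon)}\,,
\qquad
|k]\,\frac{\pi_{m-1}(k)}{(p_d\cdot k)^m}\quad\text{(quark)}\,,
\end{equation}
where $\pi_m$ is a homogeneous polynomial of degree $m$, as required by the
order in $z$.

The momentum $k$ is of first degree in each of $\eta$ and $\bar\eta$. Both
expressions therefore contain only negative powers of $\eta$, and the second
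contains no positive power of $\bar\eta$. At order $1/z$ they multiply one of
three things: a conjugate eikonal factor, a conjugate quark factor $1/[ik]$, or
a conjugate quark term of the second class. None of these contains a positive
power of $\eta$. The product has no term $\eta^0\bar\eta^0$, as claimed.

Only the first class remains. For quarks it is regular at $\eta=0$, where it
gives the weights \eqref{eq:weights}. The two helicities of $k$ cancel the
factor $\frac12$ in \eqref{eq:ps}. Since $I$ is linear in $\bar\Delta$, the
interference of legs $i$ and $j$ has $\bar\Delta=(\Delta_i+\Delta_j)/2$. This
proves the statement made at Eq.~\eqref{eq:I}.

For $C_T=C_R=C_k=C_F$, $C_d=C_A$ and $\bar\Delta=-\Delta$ we obtain
$I=2C_A-2\Delta X+C_AXY$. This is the small-$z$ limit of the one-loop result
in Eq.~(2.18) of Ref.~\cite{Beneke20}, and of the soft quark Sudakov exponent
of Refs.~\cite{SQS,Beneke20}.

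\section{Color decomposition of the tree-level weights}
\label{app:tree}

In this appendix all partons are outgoing. We use
\begin{equation}
V=N_c^2-1\,,\qquad \Pi=S_aS_bS_c=x\xb\,,\qquad
\Sigma=\tfrac12\sum_iS_i^2=1-x\xb\,.
\end{equation}

\paragraph{Born terms.}
We recall the standard results \cite{KS}. For quarks $d,Q$ and antiquarks
$m,n$, the diagram with $d$ and $m$ on one line contributes
$2V(S_Q^2+S_n^2)/S_m^2$ to $B$. In this term
$2N_c\T_i\cdot\T_d=(1,\,2-N_c^2,\,-2)$ for $i=(m,n,Q)$. For identical flavors
one adds the term with $m\leftrightarrow n$ and the interference
$-4VS_Q^2/(N_cS_mS_n)$, in which the same factors are $(1,\,1,\,-1-N_c^2)$.
For $q\bar q$ and gluons $1,2$,
\begin{gather}
B=h\big[N_c^2(s_{q1}^2+s_{q2}^2)-s_{q\bar q}^2\big]\,,\qquad
h=\frac{2V(s_{q1}^2+s_{q2}^2)}{N_c\,|s_{q1}s_{q2}|\,s_{q\bar q}^2}\,,
\nonumber\\
B_{q1}=B_{\bar q2}=-\tfrac12N_c\,h\,(N_c^2s_{q2}^2-s_{q\bar q}^2)\,.
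\end{gather}
For four gluons $B=16N_c^2V\Sigma^3/\Pi^2$ and
$B_{id}=-\frac12N_c\,(1-S_i^2/2\Sigma)B$. The remaining $B_{ij}$ follow from
symmetry and color conservation.

\paragraph{Soft gluons.}
All five-parton tree amplitudes are maximally helicity violating (MHV) or the
conjugates of such amplitudes \cite{MP}. For a gluon $k^+$ the conjugate ones
are $O(z)$ and can be dropped. The MHV ones are exactly
\begin{equation}
\mathcal M_5=\sqrt2\,g\sum_i\T_i\,\frac{\br{ir}}{\br{ik}\br{kr}}\;
\mathcal M_4\big(|a\rangle,|b\rangle,|c\rangle,|d\rangle\big)\,.
\end{equation}
If $C_R\ne C_d$, the projector $P_R$ removes the term $i=d$, and we can set
$\eta=0$. By \eqref{eq:spinors} the $z$ dependence is then
$z^{-1}(1-z)^{-h_d}$, with $h_d$ the helicity of $d$. The square is
$z^{-2}(1+2h_dz+\dots)$. Reversing all four Born helicities changes the color
vector $\mathcal M_4$ only by a phase, because the ratios of its partial
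amplitudes are real ratios of invariants. The $1/z$ term therefore cancels in
the helicity sum. Only $C_R=C_d$ contributes.

We can thus compute $w_g$ from the color-summed next-to-soft formula
\cite{CES}
\begin{equation}
\frac{|\mathcal M_5|^2}{g^6}=-4\sum_{i<j}\frac{s_{ij}}{s_{ik}s_{jk}}\,B_{ij}\,,
\qquad
p_i\to p_i+\frac12\Big(k+\frac{s_{jk}\,p_i-s_{ik}\,p_j}{s_{ij}}\Big)\,.
\end{equation}
In each $B_{ij}$ the momentum $p_i$ is shifted as shown, and likewise $p_j$.
If $i,j\ne d$ we may put $k=zp$. The shift then multiplies all three Born
invariants by $1-z$. This leaves $B_{ij}$ unchanged, and there is no $1/z$ term.

For $j=d$ we use $p_i$ as the reference direction, on which the integral
\eqref{eq:ps} does not depend. The eikonal factor is $(1-z)/(z\xi)$, and the
shift is $p_i\to(1+\xi/S_i)p_i+k_\perp/(2-2z)$. The term linear in $k_\perp$
averages to zero. The rescaling changes $x$ to $x_a=x+\xi\xb$, $x_b=x-\xi x$
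or $x_c=x$. The coefficient of $\ab\,dz/z$ in \eqref{eq:ps} is therefore
$-2\sum_iB_{id}(x_i)/\xi$, whose $\xi^0$ term is \eqref{eq:wg}.

\paragraph{Soft quarks, one quark line.}
By charge conjugation we can take $k$ to be a quark. We obtain the
$\mathcal R_i$ by partial fractions in $|k\rangle$. For cyclic orderings
$(i,j,l)$ of the three legs other than $d$, momentum conservation gives
$\br{ij}=\nu\br{id}\br{jd}S_l$ with $|\nu|^2=1/\Pi$. This removes all spinors
up to a common phase. We use generators with ${\rm tr}\,t^at^b=\delta^{ab}$.

Let $m$ be the antiquark and $j$ the gluon of negative helicity, and write
$(\alpha\beta\gamma)=(t^\alpha t^\beta t^\gamma)_{km}$. The amplitude is
\cite{MP}
\begin{equation}
\mathcal M_5=g^3\sum_{\rm perm}(\alpha\beta\gamma)\,
\frac{\br{mj}^3\br{kj}}
{\br{mk}\br{k\alpha}\br{\alpha\beta}\br{\beta\gamma}\br{\gamma m}}\,.
\end{equation}
The case $d=m$ occurs $2n_f$ times in $gg\to g$. Here $A_-=0$, and for gluons
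$1,2,3$ with $j=3$,
\begin{equation}
A_+=S_3^2\,\Pi^{-3/2}\big[S_1^2(213)+S_1S_3(231)-S_2^2(123)-S_2S_3(132)\big]\,.
\end{equation}
The bracket has squared norm $2V(V\Sigma^2-N_c^2\Pi S_3)$, of which
$2V\Sigma^2$ is singlet. We sum over $j$ using $\sum S_j^4=2\Sigma^2$ and
$\sum S_j^5=5\Pi\Sigma$, and find
\begin{equation}
w^{\mathbf1}_{++}=\frac{4V\Sigma^4}{\Pi^3}\,,\qquad
w^{\mathbf8}_{++}=\frac{2V\Sigma}{\Pi^3}
\Big[2(N_c^2-2)\Sigma^3-5N_c^2\Pi^2\Big]\,.
\end{equation}

The case of a gluon $d$ occurs in $gg\to q$ and $qg\to g$. We label the other
gluons $1,2$ and the antiquark $3$, and define
\begin{equation}
e_1=S_3(1d2)+S_1(12d)\,,\quad e_2=S_3(2d1)+S_2(21d)\,,\quad
e_0=e_1+e_2+S_2(d12)+S_1(d21)\,.
\end{equation}
For $j=d,1,2$ the pair $\Pi|S_3|^{1/2}(A_-,A_+)$ equals, respectively,
\begin{equation}
S_3^2\,(e_0,\,-e_1-e_2)\,,\qquad S_2\,(S_2e_0,\,S_3e_2)\,,\qquad
S_1\,(S_1e_0,\,S_3e_1)\,.
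\end{equation}
The projectors are
\begin{equation}
P_{\mathbf3}=\frac{N_c}{V}\,t^dt^{d'}\,,\qquad
P_\pm=\frac12\big(\delta^{dd'}\pm t^{d'}t^d\big)
-\frac{t^dt^{d'}}{2(N_c\pm1)}\,,
\end{equation}
where $P_+$ and $P_-$ belong to the $\mathbf{15}$ and $\bar{\mathbf6}$. Let
$\rho_R=\dim R/N_c$, which is $1$ for the triplet and
$(N_c\pm2)(N_c\mp1)/2$ for the other two. With $\mu=S_1S_2/S_3^2$, the Fierz
identity gives, in units of $1/(\mu^2|S_3|)$,
\begin{align}
w^{\mathbf3}_{++}&=2N_c^2(1-\mu)^2+3-2\mu^2-(1+2\mu^2)/N_c^2\,,\nonumber\\
w^{\mathbf3}_{--}&=2N_c^2(1-\mu)^2\,[2+N_c^2(1-2\mu)]\,,\nonumber\\
w^{R}_{++}&=\rho_R\,[N_c^2(5-8\mu+2\mu^2)-(1-2\mu)^2]
&&(R=\bar{\mathbf6},\mathbf{15})\,,\\
w^{R}_{--}&=2\rho_RN_c^2(1-\mu)^2(3-2\mu)
&&(R=\bar{\mathbf6},\mathbf{15})\,,\nonumber\\
w^{R}_{+-}&=w^R_{-+}=-5\rho_RN_c^2(1-\mu)^2&&(\text{all }R)\,.\nonumber
\end{align}

\paragraph{Soft quarks, two quark lines.}
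The remaining thirteen channels have quarks $k,Q$, antiquarks $m,n$ and a gluon
$g$. We use the color basis
\begin{equation}
c_1=t_{kn}\delta_{Qm}\,,\quad c_2=\delta_{kn}t_{Qm}\,,\quad
c_3=t_{km}\delta_{Qn}\,,\quad c_4=\delta_{km}t_{Qn}\,.
\end{equation}
If $k$ and $m$ lie on one line, the amplitude is \cite{MP}
\begin{equation}
\mathcal M_5=\frac{g^3\br{mj}^2}{\br{km}\br{Qn}}
\Big[e_{kn}c_1+e_{Qm}c_2-\frac{e_{km}c_3+e_{Qn}c_4}{N_c}\Big]\,,\qquad
e_{il}=\frac{\br{il}}{\br{ig}\br{gl}}\,,
\end{equation}
where $j=Q$ or $n$ has negative helicity. For identical flavors one subtracts
the term with $m\leftrightarrow n$. The two terms interfere only when both
antiquarks have negative helicity. Hence
\begin{equation}
D\,w^R_{\sigma\sigma'}=
s_{mn}^2\br{U_\sigma+U'_\sigma|P_R|U_{\sigma'}+U'_{\sigma'}}
+s_{mQ}^2\br{U_\sigma|P_R|U_{\sigma'}}
+s_{nQ}^2\br{U'_\sigma|P_R|U'_{\sigma'}}\,.
\end{equation}
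Here $U$ is present only if $k$ and $m$ have the same flavor, and $U'$ only if
$k$ and $n$ do. The factor $D$ and the nonzero vectors are
\begin{align}
d=g:\quad&D=\Pi\,,&
U_-&=\frac{S_Qc_1+S_nc_2+S_mc_4/N_c}{S_m}\,,&
U'_-&=-U_-\big|_{m\leftrightarrow n}\,;\nonumber\\[1ex]
d=n:\quad&D=|S_g|\,,&
U_-&=-\frac{S_mc_1+S_gc_2+S_Qc_4/N_c}{S_mS_Q}\,,\nonumber\\
&&U_+&=\frac{c_1-c_3/N_c}{S_Q}\,,&
U'_+&=\frac{c_3-c_1/N_c}{S_g}\,;\\[1ex]
d=Q:\quad&D=|S_g|\,,&
U_-&=\frac{S_gc_1+S_mc_2+S_nc_4/N_c}{S_mS_n}\,,\nonumber\\
&&U_+&=\frac{c_1-c_3/N_c}{S_n}\,,&
U'_\pm&=U_\pm\big|_{m\leftrightarrow n}\,.\nonumber
\end{align}
The exchange $m\leftrightarrow n$ includes $c_1\leftrightarrow c_3$ and
$c_2\leftrightarrow c_4$. For $U=\sum u_ic_i$ the scalar products follow from
\begin{align}
\|U\|^2&=N_cV\textstyle\sum_iu_i^2+2V(u_1+u_2)(u_3+u_4)\,,\nonumber\\
\|P_{\mathbf{15},\bar{\mathbf6}}\,U\|^2&=\dim R\;(u_2\pm u_4)^2
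&&(d=g)\,,\nonumber\\
\|P_{\mathbf1}U\|^2&=(V/N_c)\,(N_cu_2+u_3+u_4)^2&&(d=n)\,,\\
\|P_{\mathbf6,\bar{\mathbf3}}\,U\|^2&=
\tfrac12V\big[(N_c\pm1)(\alpha^2+\beta^2)+2\alpha\beta\big]
&&(d=Q)\,,\nonumber
\end{align}
with $\alpha=u_1\pm u_4$ and $\beta=u_3\pm u_2$. The triplet for $d=g$ and the
octet for $d=n$ are the remainders.

\section{Soft-collinear terms in the collinear counterterms}
\label{app:ct}

Here we derive Eq.~\eqref{eq:massfact}. A kernel $P(t)$ on leg $a$ acts as
$\int dt\,t^{-2}P(t)\,\omega(\xi',x')$. By \eqref{eq:kin} the arguments are
$1-\xi'=(1-\xi)/\rho$ and $1-x'=\rho\xb$, with $1/\rho=\xb+x/t$. In moment
space this is
\begin{equation}
\frac1x\int_0^1d\rho\,\rho^{M-2}\,P(t)\;\Omega\big(M,\,x+(1-\rho)\xb\big)\,,
\qquad \frac{t}{1-t}=\frac{x\rho}{1-\rho}\,.
\end{equation}
To our accuracy the diagonal kernel is $2\ab C_a\,t/(1-t)_+$. It acts as
$2\ab C_a(-L+\xb\,\partial_x/M)$. On leg $b$ the derivative term is
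$-x\,\partial_x/M$. On leg $c$ it is absent, since there $\rho=t$ and $x'=x$.

The diagonal counterterm is the exponential of $-1/\ep$ times the sum of these
operators. Its leading part is $Z$. As $G$ does not depend on $x$, the $1/M$
part gives the term in \eqref{eq:massfact} with weight \eqref{eq:vg} and
$\zeta_i=-1/\ep$. This is the limit $y\to0$ of \eqref{eq:zeta}.

An off-diagonal kernel on leg $i$ acts as its $M$th moment divided by $|S_i|$.
It multiplies the leading-power coefficient $B^{(i)}\hat G_i$ of the process in
which $i$ is replaced by $i'$. When the change in $\mathcal N_{ab}$ is
included, property (i) gives this moment as
$P_{i'i}=\ab\,c_{\sigma_i}\mathcal B_0(y)/M$ for all three legs. These factors
make up the weights $v_\sigma$ in \eqref{eq:weights}.

We write the transition function as
$Z_{i'i}=Z_{ii}\,\ab\,c_{\sigma_i}\zeta_i/M$. It obeys
$-\ep\,\partial Z_{i'i}/\partial\ln\ab=P_{i'i'}Z_{i'i}+P_{i'i}Z_{ii}$, with
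$P_{jj}=-2\ab C_jL$. This is equivalent to
\begin{equation}
\label{eq:rge}
-\ep\,\partial_y(y\,\zeta_i)=\frac yL\,\zeta_i+\mathcal B_0(y)\,,
\end{equation}
which has a unique power series solution in $y$. The function $f$ of
\eqref{eq:zeta} satisfies $-\ell\,\partial_yf=f$. The non-positive powers of
$\ell$ in this identity give $-\ell\,\partial_yf_-=f_-+\mathcal B_0(y)$. Thus
$\zeta_i=Lf_-/y$ solves \eqref{eq:rge}, which completes the derivation.

\end{document}
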